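\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumerate,booktabs}
\usepackage[margin=1.25in]{geometry}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\Line}{\textsc{Line}}
\newcommand{\Spine}{\textsc{Spine}}
\newcommand{\Explore}{\textsc{Explore}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\Sample}{\textsc{Sample}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
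\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Exact Simulation of First Passage Times of Branching Random Walks in $\R^d$ in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau_x$ be the first time a supercritical non-lattice branching random walk in $\R^d$ with bounded jumps enters the unit ball centered at $x$. The population at that time is exponentially large in $|x|$. We show that $\tau_x$ and the trajectory realizing it can nevertheless be sampled with no error in expected time $|x|(\log|x|)^{O(1)}$, which is optimal up to the logarithmic factor. At the same cost we sample exactly given $\{\tau_x\le n\}$, and we estimate the probability of this event without bias and with bounded relative variance, uniformly from typical values of $n$ to large deviations. For the upper tail we give an unbiased estimator of polynomial complexity. The main tool is a recursive spine decomposition, in which each subtree along the spine is resolved by the same procedure and the recursion is subcritical.
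\end{abstract}

\section{Introduction}

In a branching random walk (BRW), every particle is replaced at each time step by a random number of children, which then make independent jumps. The first passage time (FPT) $\tau_x$ is the first generation containing a particle in the unit ball around $x\in\R^d$. It is of order $|x|$, so a direct simulation creates $e^{\Theta(|x|)}$ particles to produce one trajectory of length $\Theta(|x|)$.

Blanchet, Cai, Mohanty and Zhang \cite{BCMZ25} showed that the exponential cost can be avoided when estimating the probability that $\tau_x$ is smaller than its typical value by a fixed factor. Their estimator has polynomial complexity of unspecified degree. It discards most of the tree and is therefore biased, and they regard some bias as the price of polynomial cost. It does not apply to typical passage times, and they leave algorithms for the upper tail open. For bounded jumps, we remove the bias and treat all three regimes.

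\begin{itemize}
\item \textbf{Exact simulation.} We sample $\tau_x$ and the first passage trajectory from their exact joint law in expected time $|x|(\log|x|)^{O(1)}$, in every dimension and without symmetry assumptions (Theorem~\ref{thm:exact}). Up to logarithms, this is the cost of one random walk.
\item \textbf{The whole lower tail.} At the same cost we sample exactly given $\{\tau_x\le n\}$, and we estimate $\p(\tau_x\le n)$ without bias and with bounded relative variance. One bound covers typical values, moderate deviations and large deviations (Theorem~\ref{thm:lower}).
\item \textbf{The upper tail.} We determine $\p(\tau_x>n)$ up to polynomial factors and estimate it without bias in polynomial time (Theorem~\ref{thm:upper}).
\end{itemize}

\paragraph{Probabilistic background.} The maximum of a one-dimensional BRW is well understood, both in the typical regime \cite{ABR,Aidekon} and in the tails \cite{GH,Luo,CL}. In $\R^d$, the FPT was studied in \cite{BCMZ24}, its tightness around an explicit centering was proved in \cite{BZ}, and its large deviations were obtained in \cite{BCMZ25}. We do not use these results, because our algorithms need estimates that are uniform in the direction of the target and in the size of the deviation. We prove those here.

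\paragraph{Earlier algorithms.} Typical FPTs are simulated in \cite{BCMZ24} by purging unpromising particles, which changes the law. Brunet, Le, Mueller and Munier \cite{BLMM} generate the tip of a one-dimensional BRW from a numerical solution of the associated Fisher--KPP recursion. For non-lattice jumps this approach requires a discretization. Basrak, Conroy, Olvera-Cravioto and Palmowski \cite{BCOP} use a spine to estimate the tail of the all-time maximum of a BRW with negative drift. We know of no earlier exact sampler of subexponential cost for $\tau_x$ with general non-lattice jumps, even for $d=1$. Sampling should be contrasted with searching a \emph{given} tree: for Bernoulli weights, Pemantle \cite{Pemantle} showed that finding a $(1-\ee)$-optimal path of length $n$ can require $ne^{c/\sqrt\ee}$ inspections.

\paragraph{Ideas from earlier work.} The spine decomposition is due to Lyons \cite{Lyons}, and its use for this simulation problem comes from \cite{BCMZ25}. Correcting a first moment by the reciprocal of a count goes back to Karp and Luby \cite{KL}, and turning an exponential tilt into an exact sampler to Ensor and Glynn \cite{EG}. Superharmonic functions are a standard tool in state-dependent importance sampling \cite{BG}. A subcritical recursion also underlies the perfect sampler of Anand and Jerrum \cite{AJ} for spin systems. Our superharmonic function is modeled on the Dirichlet heat kernel that explains Bramson's logarithmic correction \cite{HNRR}. The new points are the mechanism that makes the spine recursion subcritical, even at the critical tilt, and its combination with a guide that is accurate up to logarithmic factors.

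\paragraph{Polymer networks.} The FPT models the shortest path between distant nodes of a polymer network \cite{ZMBC}, and unusually short paths are the ones that break first. Theorem~\ref{thm:lower} produces exact samples of such paths in the BRW model. Our assumptions include the jumps used in the experiments of \cite{BCMZ25}, which are uniform on the sphere.

\medskip
Section~\ref{sec:main} states the results and explains the method. Section~\ref{sec:rec} develops the recursive sampler, and Section~\ref{sec:guide} constructs the function that guides it. Theorems~\ref{thm:exact} and \ref{thm:lower} are proved in Section~\ref{sec:alg} and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. Section~\ref{sec:concl} concludes.

\paragraph{Notation.} The dimension $d\ge1$ is fixed and $\nu=1+d/2$. We write $|\cdot|$ for the Euclidean norm, $B_x$ for the closed unit ball centered at $x\in\R^d$, and $a^+=\max\{a,0\}$. Positive constants $c,C$ may change from line to line. They depend only on the law of the BRW and on the compact set $\cV$ of Theorem~\ref{thm:lower}. Appendix~\ref{app:notation} lists the main symbols.

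\section{Exact simulation of first passage times of BRW}\label{sec:main}

\subsection{Setup and main results}

The process starts from one particle at the origin. Each particle has a number of children distributed as $\zeta$, with $\p(\zeta=i)=p_i$, and the children are displaced by i.i.d.\ copies of $\xi\in\R^d$. A particle $u$ has generation $|u|$ and position $\eta_u$. Let
\[
I(y)=\sup_{\theta\in\R^d}\big(\theta\cdot y-\log\E e^{\theta\cdot\xi}\big),
\]
and let $\cD$ be the interior of the convex hull of the support of $\xi$. We assume throughout:
\begin{itemize}
\item[(A1)] $\rho=\E\zeta>1$ and $\E\zeta^2<\infty$;
\item[(A2)] $\E\xi=0$, and $|\xi|\le r$ almost surely for some $r<\infty$;
\item[(A3)] $|\E e^{\mathrm{i}t\cdot\xi}|<1$ for every $t\ne0$;
\item[(A4)] the set $\cK=\{y:I(y)\le\log\rho\}$ is contained in $\cD$.
\end{itemize}
Condition (A4) is automatic if $\xi$ charges no hyperplane.

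A \emph{hit} is a particle located in $B_x$. We give the hits independent uniform labels and order them by generation, breaking ties by label. The first hit has generation $\tau_x$, and $\Gamma_x$ denotes its ancestral trajectory. If there is no hit, $\tau_x=\infty$ and $\Gamma_x$ is empty.

Put $\psi(\theta)=\log\rho+\log\E e^{\theta\cdot\xi}\ge\log\rho$. The tilted jump law $\q_\theta(\dd w)=\rho e^{\theta\cdot w-\psi(\theta)}\p(\xi\in\dd w)$ has mean $v=\nabla\psi(\theta)$ and positive definite covariance $\Sigma=\nabla^2\psi(\theta)$. The map $\nabla\psi:\R^d\to\cD$ is a diffeomorphism with inverse $\nabla I$. Define
\[
\mu(\theta)=\theta\cdot v-\psi(\theta)=I(v)-\log\rho,\qquad \Theta=\{\theta:\mu(\theta)=0\}.
\]
The set $\Theta$ of \emph{critical} tilts is compact and does not contain $0$. Let $T(y)=\inf\{t>0:y\in t\cK\}$. For $y\neq0$ let $\theta_y=\nabla I(y/T(y))\in\Theta$, and let $\theta_0\in\Theta$ be arbitrary. Then
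\begin{equation}\label{eq:dual}
\theta\cdot y\le\psi(\theta)T(y)\quad\text{for }\theta\in\Theta,\text{ with equality for }\theta=\theta_y.
\end{equation}
The function $T$ is subadditive, comparable to $|\cdot|$, and smooth away from $0$ with $\nabla T(y)=\theta_y/\psi(\theta_y)$. The centering of $\tau_y$ found in \cite{BZ} is
\[
t_*(y)=\Big\lfloor T(y)+\frac{\nu}{\psi(\theta_y)}\log T(y)\Big\rfloor .
\]

We use the real-arithmetic cost model that is customary in exact simulation. One unit is charged for an arithmetic operation, an elementary function, a uniform random number, or a sample of $\xi$, of $\zeta$, or of the size-biased variable $\zeta^*$ with $\p(\zeta^*=i)=ip_i/\rho$. One unit is also charged for evaluating $\psi$, $\nabla\psi$, $\nabla^2\psi$, $\nabla I$, $T$, or the function $\kappa$ below. Finitely many constants depending on the law are built into the algorithms. For bounded $\theta$, rejection gives a sample of $\q_\theta$ at expected cost $O(1)$.

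\begin{theorem}[exact simulation]\label{thm:exact}
There is an algorithm which, for every $x\in\R^d$, returns a pair with exactly the law of $(\tau_x,\Gamma_x)$ at expected cost at most $C(1+|x|)\log^C(3+|x|)$.
\end{theorem}

With probability bounded away from zero, $\Gamma_x$ has at least $(|x|-1)/r$ steps. So the bound is optimal up to the logarithmic factor.

\begin{theorem}[lower tail]\label{thm:lower}
Fix a compact set $\cV$ with $\cK\subseteq\cV\subseteq\cD$. For all $|x|\ge C$ and all integers $n\geq1$ with $x/n\in\cV$, each of the following can be generated at expected cost at most $|x|\log^C|x|$:
\begin{enumerate}[(i)]
\item an exact sample of $(\tau_x,\Gamma_x)$ conditioned on $\{\tau_x\le n\}$;
\item a random variable $Z\ge0$ with $\E Z=\p(\tau_x\le n)$ and $\mathrm{Var}\,Z\le\p(\tau_x\le n)^2$.
\end{enumerate}
\end{theorem}

For the upper tail, suppose that $p_0=0<p_1$. For $\theta\in\Theta$, let $\kappa(\theta)$ be the unique positive solution of $p_1\E e^{\kappa(\psi(\theta)-\theta\cdot\xi)}=1$, and set
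\[
R(n,x)=\min_{\theta\in\Theta}\kappa(\theta)\big(n\psi(\theta)-\theta\cdot x\big).
\]

\begin{theorem}[upper tail]\label{thm:upper}
Suppose that $p_0=0<p_1$, and that either $d\ge2$ or $\xi$ is symmetric. For all $|x|\ge C$ and all integers $n\ge T(x)$,
\begin{equation}\label{eq:uptail}
n^{-C}e^{-R(n,x)}\le\p(\tau_x>n)\le n^{C}e^{-R(n,x)}.
\end{equation}
Moreover, a random variable $Z\ge0$ with $\E Z=\p(\tau_x>n)$ and $\mathrm{Var}\,Z\le\p(\tau_x>n)^2$ can be generated at expected cost at most $n^C$.
\end{theorem}

Taking a median of means gives the usual complexity statement.

\begin{corollary}
Let $\ee,\delta\in(0,1/2)$. The probabilities in Theorems~\ref{thm:lower} and \ref{thm:upper} can be computed to relative error $\ee$, with confidence $1-\delta$, at expected costs $C\ee^{-2}\log(1/\delta)\,|x|\log^C|x|$ and $C\ee^{-2}\log(1/\delta)\,n^C$, respectively.
\end{corollary}

\begin{remark}
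If $p_0=0$, the process survives and $\tau_x<\infty$ almost surely, by Lemma~\ref{lem:crude} below. If $p_0>0$, our statements concern the unconditioned process. One may condition on $\{\tau_x<\infty\}$ by rejection at a constant factor in cost.
\end{remark}

\subsection{How the spine decomposition becomes exact}

Suppose that we want the particles that first enter some space-time set, and that their expected number is at most a known $H<1$. We may toss a coin of bias $H$, grow a spine towards the set, and accept the result with probability one over the number of entering particles. That number depends on the subtrees along the spine. In \cite{BCMZ25} the subtrees of the last $O(\log|x|)$ generations are simulated in full and the others are dropped.

Each subtree is an instance of the original problem, so we resolve it recursively. The difficulty is that one spine may start more than one new spine on average. To prevent this, we simulate directly the particles whose \emph{gap} $-\log H$ is below a constant $G$. Under the tilted law the gap moves like a random walk with no appreciable upward drift. By gambler's ruin, only a fraction $O(1/G)$ of the first moment escapes from bounded gaps to gaps above $G$. For large $G$ the recursion is therefore subcritical.

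For nearly linear cost, $H$ must be within logarithmic factors of the true probability. An exponential martingale is off by $|x|^{\nu}$, and we recover this factor with a Gaussian and a ballot term. This requires cutting off the particles that run far ahead of the front. They are polynomially rare, so we can pass them to a slower exact routine.

\subsection{Standard tools}

We use the spine formula \cite{Lyons}. For a nonnegative function $f$ of the tree and a marked particle,
\begin{equation}\label{eq:spine}
\E\sum_{|u|=t}f(\text{tree},u)=\rho^t\,\E^*f(\text{tree},u_t).
\end{equation}
Under $\p^*$, the spine $u_0,\dots,u_t$ has i.i.d.\ jumps with the law of $\xi$. Each of $u_0,\dots,u_{t-1}$ has an independent number $\zeta^*-1$ of further children, called \emph{siblings}, with independent jumps. The siblings and $u_t$ start independent BRWs. By (A1), $\E\zeta^*<\infty$.

Let $S_m$ be a sum of $m$ independent jumps. Stone's local limit theorem \cite{Stone} gives, for $m\ge C$ and uniformly for $\theta$ in a compact set,
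\begin{equation}\label{eq:llt}
\sup_y\q_\theta(S_m\in B_y)\le Cm^{-d/2},\qquad \inf_{|y-mv|\le2\sqrt m}\q_\theta(S_m\in B_y)\ge cm^{-d/2}.
\end{equation}
The uniformity holds because every $\q_\theta$ satisfies (A3) and its characteristic function is jointly continuous in $\theta$ and the Fourier variable. We also need a form of the classical cyclic lemma, proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:cyc}
Let $x_1,\dots,x_m\in[-b,b]$ have sum $S$. At least $\max\{1,-S/b\}$ of the $m$ cyclic shifts of this sequence have all their partial sums at least $\min\{0,S\}$.
\end{lemma}

\section{A recursive spine sampler}\label{sec:rec}

\subsection{Guides}

Let $\Theta_+=\{\nabla I(y):y\in\cV,\ I(y)\ge\log\rho\}$, with $\cV=\cK$ when no $\cV$ is specified. This compact set contains $\Theta$, avoids $0$, and has $\mu\ge0$ on it.

Fix a horizon $n\ge1$. A \emph{state} is a pair $s=(k,z)$ of a generation $k\le n$ and a position, and we write $s+w=(k+1,z+w)$. Some states, including all those with $k=n$, are declared \emph{terminal}. In this section the tree is cut at terminal particles.

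An \emph{$\ee$-guide} is a positive function $H$, defined on the non-terminal states and their possible children and computable at cost $O(1)$, with the following two properties at every non-terminal $s$.
\begin{itemize}
\item[(G1)] The measure $K_s(\dd w)=\rho\,\p(\xi\in\dd w)H(s+w)/H(s)$ has mass at most one. It can be sampled at expected cost $O(1)$, the missing mass giving the outcome ``killed''.
\item[(G2)] For some $\theta\in\Theta_+$ and all $|w|\le r$,
\[
\big|\log H(s+w)-\log H(s)-\theta\cdot w+\psi(\theta)\big|\le\ee.
\]
\end{itemize}
The \emph{gap} is $g=-\log H$. A state is \emph{hot} if $g\le0$ and \emph{cold} otherwise. The \emph{guided chain} $(s_i)$ moves according to $K$ until it is killed or reaches a terminal state, and we write $g_i=g(s_i)$. Along any path whose states before $s_t$ are non-terminal,
\begin{equation}\label{eq:m21}
\rho^t\prod_{i=1}^t\p(\xi\in\dd w_i)=\frac{H(s_0)}{H(s_t)}\prod_{i=1}^tK_{s_{i-1}}(\dd w_i).
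\end{equation}
In particular, the expected sum of $H$ over the terminal particles is at most $H(s_0)$. Let $b=1+\max_{\Theta_+}(|\theta|r+\psi(\theta))$. For $\ee\le1$, this bounds the increments of $g$.

\begin{lemma}\label{lem:drift}
There are $\lambda_0\in(0,1/2]$ and $C_0\geq1$ with the following property. Let $H$ be an $\ee$-guide and let $\lambda>0$ satisfy $C_0\ee\le\lambda\le\lambda_0$. Start the guided chain with $g_0>a$. Let $\sigma$ be the first time it is killed, is terminal, or has gap at most $a$. Then
\begin{enumerate}[(i)]
\item $\E\sum_{i<\sigma}e^{-\lambda(g_i-a)}\le C\lambda^{-2}$;
\item the gap exceeds $a+1/\lambda$ at or before time $\sigma$ with probability at most $C\lambda(g_0-a+b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the increment of $g$ under $K_s$ normalized to have mass one. By (G2), this law has density $1+O(\ee)$ with respect to $\q_\theta$. Hence $\E\Delta\le-\mu(\theta)+C\ee\le C\ee$, and $\E\Delta^2\ge c$ when $\ee$ is small. Since $e^{-t}\ge1-t+t^2/4$ for $|t|\le1$, we get $\E e^{-\lambda\Delta}\ge1+c\lambda^2$ for suitable $\lambda_0$ and $C_0$.

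Put $\Phi_i=1-e^{-\lambda(g_i-a+b)}$, with $\Phi_i=0$ after killing. Then $0\le\Phi_i\le1$ for $i\le\sigma$, and killing can only decrease $\Phi$. So on $\{i<\sigma\}$,
\[
\E[\Phi_{i+1}\mid s_0,\dots,s_i]\le\Phi_i-c\lambda^2e^{-\lambda(g_i-a+b)}.
\]
Summing over $i$ proves (i). For (ii), apply optional stopping, using $\Phi_0\le\lambda(g_0-a+b)$ and $\Phi_i\ge1-e^{-1}$ when $g_i>a+1/\lambda$.
\end{proof}

\subsection{Description of the sampler and its guarantee}

Start the BRW from the state $s$. Let $\Xi(s)$ be the set of hot particles that have no hot strict ancestor, and let $\cH(s)$ be the set of hot terminal particles. Particles always come with their ancestral trajectories, stored through pointers to parents. Sets are stored as linked lists with their sizes, so a union costs $O(1)$. The constant $G$ is chosen below.

\begin{tcolorbox}[title=Pseudocode for the recursive spine sampler,colback=gray!5,colframe=black,breakable]
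$\Line(s)$:
\begin{enumerate}
\item If $s$ is hot, return $\{s\}$. If it is cold and terminal, return $\emptyset$.
\item If $g(s)\le G$, generate the children of $s$ and return the union of $\Line$ over them.
\item If $g(s)>G$, return $\Spine(s)$ with probability $H(s)$, and $\emptyset$ otherwise.
\end{enumerate}
$\Spine(s)$, for cold non-terminal $s$:
\begin{enumerate}
\item Run the guided chain from $s$ until it is killed, terminal or hot. If it does not end in a hot state $s_t$, return $\emptyset$. If it does, continue with probability $1/H(s_t)$, and otherwise return $\emptyset$.
\item Generate the siblings of $s_1,\dots,s_t$ as in \eqref{eq:spine}. Let $\Xi$ be the union of $\{s_t\}$ and the outputs of $\Line$ on all the siblings.
\item Return $\Xi$ with probability $1/\#\Xi$, and $\emptyset$ otherwise.
\end{enumerate}
$\Explore(s)$, for non-terminal $s$:
\begin{enumerate}
\item Initialize a queue with $s$ if $s$ is hot, and with the output of $\Spine(s)$ if it is cold.
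\item Until the queue is empty, remove a particle. If it is terminal, add it to the output. Otherwise generate its children and add their $\Line$ outputs to the queue.
\end{enumerate}
\end{tcolorbox}

Put $h(s)=\min\{1,H(s)\}$, and let $\cN(s)$ be the expected number of hot particles in the cut tree started from $s$.

\begin{proposition}\label{prop:explore}
There are constants $G$ and $\ee_0>0$ such that the following holds for every $\ee$-guide with $\ee\le\ee_0$ and every non-terminal $s$. For each event $\mathcal A$ consisting of nonempty outputs,
\begin{equation}\label{eq:explore}
\p(\Explore(s)\in\mathcal A)=\p(\cH(s)\in\mathcal A)/h(s).
\end{equation}
The expected cost is at most $Cn(1+\cN(s)/h(s))$. Moreover $\cN(s)\le(n+1)H(s)$. If all states with $g\le-a$ are terminal and $C_0\ee\le1/a\le\lambda_0$, then $\cN(s)\le Ca^2H(s)$.
\end{proposition}

Thus an exact sample of $\cH(s)$ is obtained by calling $\Explore(s)$ with probability $h(s)$ and returning $\emptyset$ otherwise. The expected cost is at most $Cn(1+\cN(s))$.

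\begin{proof}
\emph{Exactness.} We show by backward induction on the generation of $s$ that $\Line(s)$ has the law of $\Xi(s)$, and that for cold non-terminal $s$ and $f\ge0$ with $f(\emptyset)=0$,
\begin{equation}\label{eq:palm}
\E f(\Xi(s))=H(s)\,\E f(\Spine(s)).
\end{equation}
Write $f(\Xi)=\sum_{u\in\Xi}f(\Xi)/\#\Xi$ and apply \eqref{eq:spine} in each generation. The marked particle belongs to $\Xi(s)$ exactly when its path is cold and non-terminal until it ends in a hot state $s_t$. By \eqref{eq:m21}, the weight of such a path is $H(s)/H(s_t)$ times its probability under the guided chain. Given the path, $\Xi(s)$ consists of the marked particle and the independent sets $\Xi$ of the siblings. By induction, $\Line$ samples these sets exactly. This proves \eqref{eq:palm}. Exactness of $\Line(s)$ follows from \eqref{eq:palm} if $g(s)>G$, and from the branching property otherwise. The subtrees of the particles of $\Xi(s)$ are independent BRWs, which gives \eqref{eq:explore}.

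\emph{Cost.} Take $G\ge1/\lambda_0$ and $\ee_0=1/(C_0G)$. Consider $\Line(s)$ for a cold $s$ with gap $g$, and ignore the work done inside its calls to $\Spine$. By \eqref{eq:m21} and Lemma~\ref{lem:drift}(i) with $a=0$ and $\lambda=1/G$, step 2 is executed at most $Ce^GG^2$ times on average. By \eqref{eq:m21} and Lemma~\ref{lem:drift}(ii), the expected number of calls to $\Spine$ is at most
\begin{equation}\label{eq:escape}
Ce^{-g}(g+b)/G,
\end{equation}
where $C$ does not depend on $G$. For $g>G$ this bound is immediate.

Now consider $\Spine(s)$. Each state $s_i$ with $i<t$ produces $\E\zeta^*-1$ siblings on average, and their gaps are within $b$ of $g_i$. By \eqref{eq:escape} and Lemma~\ref{lem:drift}(i) with $\lambda=\lambda_0$, the expected number of calls to $\Spine$ at the next level of the recursion is at most
\[
\frac CG\,\E\sum_{i<\sigma}(1+g_i)e^{-g_i}\le\frac CG\,\E\sum_{i<\sigma}e^{-\lambda_0g_i}\le\frac CG .
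\]
Fix $G$ so that this is at most $1/2$. Apart from these calls, $\Spine$ costs at most $Cn$ on average. Backward induction then bounds the total expected cost of $\Spine$, and hence of $\Line$, by $Cn$.

The expected number of particles passing through the que of $\Explore$ is $\cN(s)/h(s)$. Each causes at most $\rho$ fresh calls to $\Line$ on average, which gives the stated cost.

\emph{Hot particles.} By \eqref{eq:m21}, $\cN(s)$ is at most $H(s)$ times the expected number of visits of the guided chain to hot states. There are at most $n+1$ visits. Under the last hypothesis their expected number is at most $Ca^2$, by Lemma~\ref{lem:drift}(i) with level $-a$ and $\lambda=1/a$.
\end{proof}

\section{A guide of the correct order}\label{sec:guide}

Fix $x\in\R^d$, $\theta\in\Theta_+$ and a large horizon $n$. Put $L=\log n$, and abbreviate $\psi=\psi(\theta)$ and $\mu=\mu(\theta)$. For a state $s=(k,z)$ set
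\begin{equation}\label{eq:V}
j=n-k,\qquad V(s)=\theta\cdot(x-z)-j\psi .
\end{equation}
If $z\in B_x$, then $V(s)\le|\theta|-j\psi\le|\theta|$. Therefore
\begin{equation}\label{eq:linear}
H^{\mathrm{lin}}(s)=e^{|\theta|-V(s)}
\end{equation}
is a $0$-guide, with $K_s=\q_\theta$, for which all hits are hot. We now improve it by a factor of about $n^{-\nu}$.

\subsection{Construction}

Let $A=d+7$, and call a state \emph{deep} if $V\le-AL$. Define
\[
J=j+L^8,\qquad Y=x-z-jv+L^4\Sigma\theta .
\]
A jump $w$ changes $(J,Y)$ into $(J-1,Y+\omega)$, where $\omega=v-w$. Under $\q_\theta$ the vector $\omega$ is centered with covariance $\Sigma$, and $|\omega|\le2r$. Let
\[
\varphi(J,Y)=J^{-d/2}e^{-Y\cdot\Sigma^{-1}Y/(2J)},\qquad F(J,Y)=\Big(\mu+\frac{\theta\cdot Y}{J}\Big)\varphi(J,Y).
\]
Since $F=\mu\varphi-\theta\cdot\Sigma\nabla\varphi$, it solves the heat equation
\begin{equation}\label{eq:heat}
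\partial_JF=\tfrac12\operatorname{tr}(\Sigma\nabla^2F).
\end{equation}
We have $\mu J+\theta\cdot Y=V+D$, where $D=\mu L^8+L^4\theta\cdot\Sigma\theta\in[cL^4,CL^8]$. Thus $F=(V+D)\varphi/J$, and $V+D\ge cL^4$ at the non-deep states and their children. With a constant $C_*$ chosen below, set
\begin{equation}\label{eq:H}
H(s)=L^{4d+5}\,\alpha_j\,e^{-V(s)}\big(F(J,Y)+n^{-\nu}\big),\qquad \alpha_j=e^{j/n}(J/L^8)^{C_*/L}.
\end{equation}
Note that $1\le\alpha_j\le C$.

\begin{proposition}\label{prop:guide}
For $n\ge C$, the function \eqref{eq:H} is a $CL^{-3}$-guide for any choice of terminal states that includes the deep ones. At the non-deep states and their children,
\begin{equation}\label{eq:Hbounds}
n^{-\nu}e^{-V}\le H\le L^{4d+14}e^{-V}(1+V^+)J^{-\nu},
\end{equation}
and such a state is hot if it is deep or lies in $B_x$.
\end{proposition}

\begin{proof}
Fix a non-deep state with $j\ge1$, and write $\widetilde F=F+n^{-\nu}$. Taylor's formula gives
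\begin{equation}\label{eq:taylor}
F(J-1,Y+\omega)=F(J,Y)+q(\omega)+\mathcal E,\qquad q(\omega)=-\partial_JF+\omega\cdot\nabla F+\tfrac12\,\omega\cdot\nabla^2F\,\omega ,
\end{equation}
where the derivatives are taken at $(J,Y)$. By \eqref{eq:heat}, $q(\omega)$ has mean zero under $\q_\theta$. The remainder involves $\nabla^3F$, $\partial_J\nabla F$ and $\partial_J^2F$. So by \eqref{eq:heat} again, $|\mathcal E|$ is at most $C$ times the supremum of $|\nabla^3F|+|\nabla^4F|$ over $\mathcal U=[J-1,J]\times\{Y':|Y'-Y|\le2r\}$.

Suppose first that $|Y|\le L\sqrt J$. On $\mathcal U$, both $\varphi$ and $\mu J+\theta\cdot Y$ are comparable to their values at $(J,Y)$, and $|\nabla^m\varphi|\le C(L/\sqrt J)^m\varphi$ for $m\le4$. The product rule gives, for $1\le m\le4$,
\[
|\nabla^mF|\le CF(J,Y)\Big(\frac L{\sqrt J}\Big)^{m-1}\Big(\frac L{\sqrt J}+\frac1{V+D}\Big)\le CF(J,Y)\Big(\frac L{\sqrt J}\Big)^{m-1}L^{-3}.
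\]
If instead $|Y|>L\sqrt J$, all these derivatives are at most $e^{-cL^2}$ on $\mathcal U$, which is smaller than any fixed power of $1/n$. In both cases, for a suitable constant $C_*$,
\begin{equation}\label{eq:rem}
|q(\omega)|\le CL^{-3}\widetilde F(J,Y),\qquad |\mathcal E|\le\Big(\frac{C_*}{LJ}+\frac1n\Big)\widetilde F(J,Y).
\end{equation}

Put $\delta_j=\alpha_j/\alpha_{j-1}-1$, so that $C_*/(LJ)+1/n\le\delta_j\le L^{-3}$. Since $V(s+w)=V(s)-\theta\cdot w+\psi$, the bounds \eqref{eq:rem} prove (G2). They also show that
\[
\varrho(w):=\frac{\widetilde F(J-1,Y+\omega)}{\widetilde F(J,Y)}\le P(w):=1+\delta_j+\frac{q(\omega)}{\widetilde F(J,Y)}\le2 .
\]
Now $K_s=\varrho\,\q_\theta/(1+\delta_j)$, whereas $P\,\q_\theta/(1+\delta_j)$ is a probability measure. Sample $w$ from the latter by rejection. Keep it with probability $\varrho(w)/P(w)$, and otherwise report ``killed''. This proves (G1).

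The bounds \eqref{eq:Hbounds} follow from $0<F\le(V^++CL^8)J^{-\nu}$ and $J\le2n$. The lower bound shows that deep states are hot, as $A>\nu$. A non-deep state in $B_x$ has $-AL<V\le|\theta|-j\psi$, so $j\le CL$. Then $J\le2L^8$ and $|Y|\le CL^4$, whence $F\ge cL^{4-8\nu}=cL^{-4d-4}$ and $H\ge cL\ge1$.
\end{proof}

\subsection{A matching lower bound}

\begin{proposition}\label{prop:LB}
Let $\theta\in\Theta_+$, $n\ge C$ and $|x-nv|\le\sqrt n$. Suppose that $V_0=\theta\cdot x-n\psi\ge-\nu L$. Then
\[
\p(\tau_x\le n)\ge L^{-C}e^{-V_0}(1+V_0^+)\,n^{-\nu}.
\]
\end{proposition}

\begin{proof}
Let $k_0=\lceil L^4\rceil$, and write $V_k$ for the value of \eqref{eq:V} at time $k$ along a path. Call a path of length $n$ \emph{good} if it ends in $B_x$ and
\[
V_k\ge\begin{cases}-\nu L-1,&k\le k_0,\\ 2L,&k_0\le k\le n-k_0,\\ -|\theta|,&k\ge n-k_0.\end{cases}
\]
Let $X$ be the number of particles in generation $n$ with a good path. On such a path $|V_n|\le|\theta|$, so a change of measure gives $\E X\ge ce^{-V_0}\q_\theta(\text{good})$.

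\emph{First moment.} Under $\q_\theta$, the walk $(V_k)$ has bounded increments with mean $-\mu$ and variance at least $c$. A centered walk with such increments exceeds $L^2$ at time $k_0$ with probability at least $c$, by the Berry--Esseen theorem. By Lemma~\ref{lem:cyc}, it does so while staying nonnegative with probability at least $c/k_0$. Consider the events
\begin{align*}
E_1&=\{V_k\ge-\nu L-1\text{ for }k\le k_0,\ \ V_{k_0}\ge3L\},\\
E_2&=\{V_{n-i}\ge V_n\text{ for }i\le k_0,\ \ V_{n-k_0}\ge V_n+3L\}.
\end{align*}
They depend on the first and last $k_0$ jumps, respectively. The reversed walk has drift $\mu\ge0$, so $\q_\theta(E_2)\ge c/k_0$. If $\mu\le1/k_0$, comparison with the centered walk also gives $\q_\theta(E_1)\ge c/k_0$. If $\mu>1/k_0$, then $V_0\ge\mu n-C\sqrt n\ge n/(2k_0)$ and $E_1$ is certain.

Condition on the first and last $k_0$ jumps, within $E_1\cap E_2$. The path ends in $B_x$ exactly when the sum of the other $m=n-2k_0$ jumps lies in a given unit ball, whose center is within $2\sqrt m$ of $mv$. By \eqref{eq:llt}, this has probability at least $cn^{-d/2}$. On this event, $V_{k_0}$ and $V_{n-k_0}$ are at least $2L$, and $V_{k_0}-V_{n-k_0}\ge V_0-Ck_0$. Cyclic shifts of the middle jumps preserve their law and their sum. By Lemma~\ref{lem:cyc}, at least
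\[
\max\{1,(V_0-Ck_0)/b\}\ge c(1+V_0^+)/k_0
\]
of these shifts give a good path. Hence
\begin{equation}\label{eq:first}
\E X\ge ck_0^{-3}e^{-V_0}(1+V_0^+)n^{-\nu}.
\end{equation}

\emph{Second moment.} Use the guide \eqref{eq:H} with only the deep states and those of generation $n$ terminal. A good path contains no deep state and ends in a hot one. So a particle in state $s$ has on average at most $H(s)$ descendants counted by $X$. By \eqref{eq:spine},
\[
\E X^2\le\E X\cdot\Big(1+C\sup_{\text{good paths}}\sum_{k<n}H(s_k)\Big).
\]
On a good path, \eqref{eq:Hbounds} gives $H(s_k)\le L^C$ for $k\le k_0$, where $J\ge n/2$. It gives the same bound for $k\ge n-k_0$, and $H(s_k)\le L^C/n$ in between. Thus $\E X^2\le L^C\E X$. The claim follows from $\p(X>0)\ge(\E X)^2/\E X^2$ and \eqref{eq:first}.
\end{proof}

The following consequences are uniform in the direction of the target. Their proof is in Appendix~\ref{app:proofs}.

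\begin{lemma}\label{lem:crude}
There are constants $C_1,C_2,m_1\geq1$ such that, for $y\in\R^d$:
\begin{enumerate}[(i)]
\item $\p(\tau_y\le t_*(y))\ge(2\log T(y))^{-C_1}$ if $T(y)\ge C$;
\item $\p(\tau_y\le m)\ge cm^{-\nu-1}$ for every integer $m\ge\max\{T(y),m_1\}$;
\item $\p(\tau_y\le T(y)+C_2\log m)\ge c$ for every $m\ge\max\{T(y),2\}$. If $p_0=0$, this probability is at least $1-1/m$.
\end{enumerate}
\end{lemma}

\section{The exact sampling algorithms}\label{sec:alg}

\subsection{A polynomial routine for arbitrary starting points}

The first routine samples the first hit up to a deadline $n$, or reports that there is none. It applies even when the expected number of hits is exponentially large.

\begin{tcolorbox}[title=Pseudocode for \Search,colback=gray!5,colframe=black]
Set $t=n$ and put the initial particle on a stack. Until the stack is empty, remove its top particle, in state $(k,z)$, and apply the first rule that fits.
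\begin{enumerate}
\item If $k>t$, discard it.
\item If $z\in B_x$, record this hit and set $t=k$.
\item If $t-k-1\ge\max\{T(x-z),m_1\}$, generate its children and put them on the stack.
\item Otherwise use the guide \eqref{eq:linear} with horizon $t$ and $\theta=\theta_{x-z}$, declaring the hits terminal. Sample $\cH(k,z)$ by Proposition~\ref{prop:explore} and record the hits in it. Lower $t$ to their least generation, if there are any.
\end{enumerate}
Return the first recorded hit.
\end{tcolorbox}

\begin{proposition}\label{prop:search}
From any initial state, \Search\ samples exactly the first hit up to generation $n$, at expected cost at most $Cn^{\nu+5}$.
\end{proposition}

\begin{proof}
Every particle on the stack has an unrevealed subtree, and rule 4 is exact. So we may regard the algorithm as a depth-first search of a true BRW. It ignores only hits that come strictly later than a recorded one, and hence returns the first hit.

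In rule 4, \eqref{eq:dual} gives $V(k,z)=\psi(\theta)(T(x-z)-(t-k))\ge-C$. Thus $H^{\mathrm{lin}}(k,z)\le C$, and the expected cost of the rule is at most $Cn^2$.

Fix $k$, and consider the particles of generation $k$ treated by rule 3. The subtree of each is finished before the next is removed from the stack. By Lemma~\ref{lem:crude}(ii), given the past, each of these subtrees contains a hit by time $t-1$ with probability at least $cn^{-\nu-1}$. In that case $t$ strictly decreases, which can happen at most $n$ times. The expected number of such particles is therefore at most $Cn^{\nu+2}$. Summing over $k$, at most $Cn^{\nu+3}$ particles are put on the stack on average, and each costs at most $Cn^2$.
\end{proof}

\subsection{A nearly linear routine}

Return to the setting of Section~\ref{sec:guide}. For a state $s$, let $\mathsf F(s)$ be the first hit up to generation $n$ in the BRW started from $s$, with $\mathsf F(s)=\emptyset$ if there is none. Put
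\[
\bar H(s)=e^{-V(s)}(1+V(s)^+)\,n^{-\nu}.
\]

\begin{proposition}\label{prop:fast}
Let $n\ge C$, $\theta\in\Theta_+$, and $s=(k,z)$ with $k\le n/2$. Each of the following can be generated at expected cost at most $nL^C(1+\bar H(s))$:
\begin{enumerate}[(i)]
\item an exact sample of $\mathsf F(s)$;
\item if $s$ is neither deep nor in $B_x$, a variable $\mathsf F'$ such that $\p(\mathsf F'\in\mathcal A)=\p(\mathsf F(s)\in\mathcal A)/h(s)$ for all events $\mathcal A$ not containing $\emptyset$. Here $h(s)\le L^C\bar H(s)$ is explicit.
\end{enumerate}
\end{proposition}

\begin{proof}
For (ii), use the guide \eqref{eq:H}, with the hits, the deep states and the states of generation $n$ terminal. Call $\Explore(s)$, and run \Search\ from every deep particle in its output. Return the first of all hits found.

Every hit up to generation $n$ is equal to, or descends from, a terminal particle that is deep or is a hit. That particle is hot by Proposition~\ref{prop:guide}. The asserted law therefore follows from \eqref{eq:explore} and Proposition~\ref{prop:search}.

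By \eqref{eq:Hbounds}, $H(s)\le L^C\bar H(s)$, and non-terminal states have gap greater than $-(A+1)L$. As $\ee=CL^{-3}$, Proposition~\ref{prop:explore} gives $\cN(s)\le CL^2H(s)$. So \Explore\ costs at most $CnL^2H(s)/h(s)$ on average. A deep particle has $H\ge n^{A-\nu}=n^{\nu+5}$, so the output contains on average at most $n^{-\nu-5}H(s)/h(s)$ of them. Their searches add at most $CH(s)/h(s)$ to the cost. Since $H/h\le1+H$, this proves (ii).

For (i), run this procedure with probability $h(s)$ and return $\emptyset$ otherwise. If $z\in B_x$, there is nothing to do. If $s$ is deep, use \Search\ and note that $\bar H(s)\ge n^{\nu+5}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

It remains to remove the deadline. A fixed deadline is missed too often, because the process may start slowly. We first build a pool of comparable particles and choose the deadline from it. Let $\ell_0$ be a large constant, and put
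\[
\ell=\ell(x)=\max\{T(x),\ell_0\},\qquad p=(3\log\ell)^{-C_1},\qquad M=\lceil p^{-2}\rceil .
\]
Let $\theta=\theta_x$ and $W(u)=|u|\psi(\theta)-\theta\cdot\eta_u$.

\begin{tcolorbox}[title=Pseudocode for $\Sample(x)$,colback=gray!5,colframe=black,breakable]
\begin{enumerate}
\item Start with a pool containing the root. While its size is between $1$ and $M-1$, remove a particle of least $W$, record it if it is a hit, and add its children. Let $N$ be the number of removals. If the pool is empty, return the first recorded hit, or $\tau_x=\infty$ if there is none.
\item Call the run \emph{regular} if $T(x)\ge\ell_0$ and $N\le M^2$. With $y_u=x-\eta_u$ and $u$ ranging over the pool, set
\[
n=\begin{cases}\max_u\{|u|+t_*(y_u)\}&\text{in a regular run},\\ \max_u\lceil|u|+T(y_u)+C_2\log(2+T(y_u))\rceil&\text{otherwise}.\end{cases}
\]
\item For each $u$ in the pool, sample the first hit of its subtree up to generation $n$. Use Proposition~\ref{prop:fast}(i) in a regular run and \Search\ otherwise. If a hit is found, return the first among these and the recorded hits.
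\item Otherwise, for each $u$ in the pool, call $\Sample(y_u)$ independently until the returned time exceeds $n-|u|$, and attach the accepted output to $u$. Return the first among these and the recorded hits, or $\tau_x=\infty$ if there is none.
\end{enumerate}
\end{tcolorbox}

\emph{The pool.} Its size is a random walk with increments $\zeta-1\ge-1$ of positive mean. Hence
\begin{equation}\label{eq:N}
\p(N\ge t)\le e^{-ct}\quad\text{for }t\ge CM.
\end{equation}
The final size has mean at most $1+\rho\,\E N\le CM$.

Let $\beta$ be the largest value of $W$ among the removed particles. Every particle of the final pool has $W\le\beta+b$. We claim that
\begin{equation}\label{eq:mass}
\E\sum_{u\in\text{pool}}e^{\beta-W(u)}\le CM^2 .
\end{equation}
Follow this sum through step 1, using the current value of $\beta$, initially $0$. Replacing a particle by its children preserves the conditional mean of $\sum e^{-W}$. The value of $\beta$ increases only when it is reset to the least $W$ in the pool, and at that moment the sum is at most $M$. Each removal thus adds at most $M$ to the conditional mean. Fatou's lemma bounds the left side of \eqref{eq:mass} by $1+M\,\E N$, which proves the claim.

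\emph{Cost of steps 1--3.} In a regular run, the pool particles have $|u|+|\eta_u|\le CM^2$. This is polylogarithmic in $|x|$, so $n=T(x)(1+o(1))$. The smoothness and homogeneity of $T$ give
\[
|u|+T(y_u)=T(x)+\frac{W(u)}{\psi(\theta)}+O\Big(\frac{M^4}{|x|}\Big),\qquad \psi(\theta_{y_u})=\psi(\theta)+O\Big(\frac{M^2}{|x|}\Big).
\]
Consequently $n\le T(x)+(\beta+\nu L)/\psi(\theta)+C$. The state $s_u$ of a pool particle then satisfies
\[
W(u)-\beta-\nu L-C\le V(s_u)=\psi(\theta)(T(x)-n)+W(u)\le CM^2 .
\]
So $\bar H(s_u)\le CM^2e^{\beta-W(u)}$. By Proposition~\ref{prop:fast} and \eqref{eq:mass}, regular runs contribute at most $\ell\log^C\ell$ to the expected cost.

In an irregular run, $n\le C(\ell+N)$, and the pool size is at most $M$ plus the last number of children drawn. By Proposition~\ref{prop:search} and \eqref{eq:N}, the runs with $N>M^2$ contribute at most
\[
C\sum_{t>M^2}M(\ell+t)^{\nu+5}e^{-ct}\le C .
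\]
If $T(x)<\ell_0$, the remaining runs have bounded expected cost. Thus steps 1--3 cost at most $Cf(x)$ on average, where $f(x)=\ell(x)\log^{C'}\ell(x)$ and $C'$ does not depend on $\ell_0$.

\emph{The recursion.} Let $\Sample_i$ be the algorithm in which the calls at recursion depth $i$ are answered by an oracle that returns an exact sample for free. It is exact by induction on $i$. Indeed, given the pool and the failure of step 3, the subtrees are independent and each is conditioned to have no hit up to generation $n$. Step 4 samples their first hits under this conditioning.

Given the pool, let $q_u$ be the probability that the subtree of $u$ has no hit up to generation $n$. For $\ell_0$ large, parts (i) and (iii) of Lemma~\ref{lem:crude} give $q_u\le1-p$. Step 4 is reached with probability $\prod_uq_u$, and it then makes $1/q_u$ calls for $u$ on average. The conditional expected number of direct recursive calls is therefore at most
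\[
\sum_u\prod_{u'\ne u}q_{u'}\le\sup_{k\ge M}k(1-p)^{k-1}\le CMe^{-1/p}.
\]
Each call has $f(y_u)\le Cf(x)(1+N)^2$, and $\E N^2\le CM^2$ by \eqref{eq:N}. Hence the expected sum of $f$ over the direct calls is at most $CM^3e^{-1/p}f(x)$. This is at most $f(x)/2$ once $\ell_0$ is large.

By Wald's identity and induction, the expected sum of $f$ over the calls of $\Sample_i$ at depth $j\le i$ is at most $2^{-j}f(x)$. So $\Sample_i$ has expected cost at most $2Cf(x)$, and it consults the oracle with probability at most $2^{-i}f(x)$. It agrees with \Sample\ unless it does so. Letting $i\to\infty$ shows that \Sample\ terminates almost surely and is exact. By Fatou's lemma, its expected cost is at most $2Cf(x)$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Suppose first that $n\le t_*(x)$. Since $x/n\in\cV$, the number $n$ is comparable to $|x|$. If $n\le T(x)$, take $\theta=\nabla I(x/n)\in\Theta_+$, so that $x=nv$ and $V_0=\mu n\ge0$. If $T(x)<n\le t_*(x)$, take $\theta=\theta_x$, so that $|x-nv|\le CL$ and $V_0\ge-\nu L$. In both cases Proposition~\ref{prop:LB} gives, at the initial state $s$,
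\[
\bar H(s)\le L^C\p(\tau_x\le n)\le L^C .
\]
The variable $\mathsf F'$ of Proposition~\ref{prop:fast}(ii) therefore costs at most $nL^C$ on average. It is nonempty with probability $\p(\tau_x\le n)/h(s)\ge L^{-C}$. Repeating it until it is nonempty proves (i), by Wald's identity.

The estimator $Z_1=h(s)\mathbf 1_{\{\mathsf F'\ne\emptyset\}}$ is unbiased, and
\[
\E Z_1^2=h(s)\,\p(\tau_x\le n)\le L^C\p(\tau_x\le n)^2 .
\]
Averaging $\lceil L^C\rceil$ independent copies proves (ii).

If $n>t_*(x)$, then $\p(\tau_x\le n)\ge\log^{-C}|x|$ by Lemma~\ref{lem:crude}(i). Rejection sampling and averaging, applied to the sampler of Theorem~\ref{thm:exact}, give both claims. \qed

\section{An unbiased algorithm for the upper tail}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. As in \cite{GH,BCMZ25}, a late passage is produced by an unbranched initial line, the \emph{stem}, which drifts away from the target. We sample the stem under a tilt and decide the rest of the event exactly with \Search.

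Let $\Theta_n$ be the set of $\theta_e$, where $e$ ranges over a $(1/n)$-net of the unit sphere with at most $Cn^{d-1}$ points. Define
\[
\sh(m,y)=\sum_{\theta\in\Theta_n}e^{-\kappa(\theta)(m\psi(\theta)-\theta\cdot y)}.
\]
By the definition of $\kappa$,
\begin{equation}\label{eq:harm}
p_1\E\,\sh(m-1,y-\xi)=\sh(m,y).
\end{equation}
We only use pairs with $0\le m\le n$ and $|y|\le|x|+r(n-m)\le Cn$. The maps $e\mapsto\theta_e$ and $\theta\mapsto\kappa(\theta)$ are smooth, so for these pairs
\begin{equation}\label{eq:net}
ce^{-R(m,y)}\le\sh(m,y)\le Cn^{d-1}e^{-R(m,y)}.
\end{equation}

\subsection{The tail probability}

\emph{Upper bound.} Let $U(m,y)=\p(\tau_y>m)$ and $\bar U(m,y)=\E\,U(m-1,y-\xi)$. Branching at the root gives $U\le p_1\bar U+\bar U^2$ for $m\geq1$. Fix a large constant $C_3$. If $m\ge T(y)+C_3\log n$, then $\bar U(m,y)\le1/n$ by Lemma~\ref{lem:crude}(iii), and so
\[
U(m,y)\le\Big(1+\frac1{p_1n}\Big)\,p_1\E\,U(m-1,y-\xi).
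\]
For the other pairs, which include those with $m=0$, the choice $\theta=\theta_y$ gives $R(m,y)\le C\log n$. Then $U\le1\le n^C\sh$ by \eqref{eq:net}. Induction on $m$, using \eqref{eq:harm}, yields $U(m,y)\le(1+1/(p_1n))^mn^C\sh(m,y)$ for all pairs. After enlarging $C$,
\begin{equation}\label{eq:Ubound}
U(m,y)\le n^C\sh(m,y),\qquad\bar U(m,y)\le n^C\sh(m,y).
\end{equation}
With \eqref{eq:net}, this proves the upper bound in \eqref{eq:uptail}.

\emph{Lower bound.} Let $\theta$ attain $R(n,x)$ and put $\kappa=\kappa(\theta)$. Let $(S_k)$ be the stem and $V_k=\theta\cdot(x-S_k)-(n-k)\psi(\theta)$, so that $V_0=-R(n,x)/\kappa\le0$. The law $\q'=\q_{-\kappa\theta}$ has density $p_1e^{\kappa(\psi(\theta)-\theta\cdot w)}$ with respect to that of $\xi$.

Let $\sigma$ be the smaller of $n$ and the first time that $V_k\ge|\theta|+\log2$. Then $V_\sigma\le C$. If $\sigma<n$, the guide \eqref{eq:linear} shows that a BRW started from the stem at time $\sigma$ has a hit up to generation $n$ with probability at most $1/2$. Requiring no branching before time $\sigma$, we obtain
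\[
\p(\tau_x>n)\ge\tfrac12\,\E^{\q'}\big[e^{-\kappa(V_\sigma-V_0)};\,S_k\notin B_x\text{ for }k\le\sigma\big]\ge ce^{-R(n,x)}\,\q'(S_k\notin B_x\text{ for all }k).
\]

The mean $v'$ of $\q'$ satisfies $\theta\cdot v'\le-c$. The indices with $|kv'-x|>|x|^{2/3}$ contribute $o(1)$ to $\sum_k\q'(S_k\in B_x)$ as $|x|\to\infty$, by Hoeffding's inequality. There are at most $C|x|^{2/3}$ other indices, all of order $|x|$. By \eqref{eq:llt} they contribute at most $C|x|^{2/3-d/2}$, which tends to zero if $d\ge2$. If $d=1$ and $\xi$ is symmetric, then $\theta x>0$ and there are no such indices. So the last probability in the display is at least $1/2$ for large $|x|$. This proves \eqref{eq:uptail}.

\subsection{The estimator}

\begin{tcolorbox}[title=Pseudocode for the upper-tail estimator,colback=gray!5,colframe=black]
\begin{enumerate}
\item Choose $\theta\in\Theta_n$ with probability proportional to its term in $\sh(n,x)$. Independently, choose $t$ uniformly in $\{0,\dots,n\}$.
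\item Generate $S_0=0,S_1,\dots,S_t$ with jump law $\q_{-\kappa(\theta)\theta}$. If the path meets $B_x$, return $0$.
\item If $t<n$, generate the children of a particle in state $(t,S_t)$. Return $0$ if there is only one child, or if \Search\ finds a hit up to generation $n$ from one of them.
\item Return $Z_1=(n+1)\,\sh(n,x)/\sh(n-t,x-S_t)$.
\end{enumerate}
\end{tcolorbox}

Step 3 is passed with probability $\chi_t(x-S_t)$, where $\chi_n=1$ and $\chi_t(y)=\sum_{i\ge2}p_i\bar U(n-t,y)^i$ for $t<n$. Given $t$, the density of the stem with respect to the untilted walk is $p_1^t\,\sh(n-t,x-S_t)/\sh(n,x)$. Therefore
\[
\E Z_1=\sum_{t=0}^np_1^t\,\E\big[\chi_t(x-S_t);\,S_0,\dots,S_t\notin B_x\big]=\p(\tau_x>n),
\]
where the walk in the sum is untilted, and the last equality decomposes the event by the first branching time.

For $t<n$ there are at least two children, so \eqref{eq:Ubound} gives $\chi_t(y)\le\bar U(n-t,y)^2\le n^C\sh(n-t,y)^2$. The resulting bound on $\chi_t$ also holds for $t=n$, because $R(0,y)\le0$ implies $\sh(0,y)\ge c$. Hence, by \eqref{eq:net} and \eqref{eq:uptail},
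\[
\E Z_1^2\le(n+1)^2\,\sh(n,x)^2\,\sup_{t,y}\frac{\chi_t(y)}{\sh(n-t,y)^2}\le n^C\p(\tau_x>n)^2 .
\]
One copy of $Z_1$ has polynomial expected cost, by Proposition~\ref{prop:search}. Averaging $\lceil n^C\rceil$ copies completes the proof of Theorem~\ref{thm:upper}. \qed

\section{Conclusions}\label{sec:concl}

The exponential size of a BRW is no obstacle to simulating its first passage exactly. The passage time and its trajectory can be sampled in nearly linear expected time, also under any lower-tail conditioning in the range of Theorem~\ref{thm:lower}. Both tails admit unbiased estimators of polynomial complexity.

Several questions remain. We have assumed bounded jumps, so Gaussian jumps, which \cite{BCMZ25} allows, are not covered. For the upper tail we require $p_0=0<p_1$, our cost is polynomial and not nearly linear, and we do not sample exactly from the conditioned law. Finally, the powers of the logarithm in our bounds are large, and we have not implemented the algorithms. It would be useful to know whether expected cost $O(|x|)$ is attainable.

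\appendix

\section{Index of notation}\label{app:notation}

\begin{center}
\begin{tabular}{ll}
\toprule
$\zeta,\ \zeta^*,\ \rho,\ \xi$ & Offspring number, its size-biased version, its mean, the jump\\
$\tau_x,\ \Gamma_x$ & Generation and trajectory of the first hit of $B_x$\\
$\q_\theta,\ v,\ \Sigma$ & Tilted jump law, its mean and its covariance\\
$\psi,\ \mu$ & $\log\rho+\log\E e^{\theta\cdot\xi}$ and $\theta\cdot v-\psi(\theta)$\\
$\Theta,\ \Theta_+$ & Critical tilts; a compact set of tilts with $\mu\ge0$\\
$T(y),\ t_*(y),\ \theta_y$ & Linear travel time, centering of $\tau_y$, critical tilt towards $y$\\
$\nu,\ L$ & $1+d/2$ and $\log n$\\
$H,\ g,\ h,\ K_s$ & Guide, gap $-\log H$, $\min\{1,H\}$, kernel of the guided chain\\
$\Xi(s),\ \cH(s),\ \cN(s)$ & First hot particles, hot terminal particles, mean number of hot particles\\
$V(s),\ \bar H(s)$ & Linear gap \eqref{eq:V} and $e^{-V}(1+V^+)n^{-\nu}$\\
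$\kappa,\ R$ & Stem exponent and upper-tail rate\\
\bottomrule
\end{tabular}
\end{center}

\section{Deferred proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cyc}]
Extend the sequence periodically, and let $(S_k)_{k\in\mathbb Z}$ be its partial sums. If $S\ge0$, start at an index that minimizes $S_0,\dots,S_{m-1}$. If $S<0$, the running minimum $\min_{i\le k}S_i$ is finite. It decreases by $-S$ over one period and by at most $b$ at each step. So at least $\max\{1,-S/b\}$ indices $k$ in a period satisfy $S_k=\min_{i\le k}S_i$. The shift ending at such an index has all its partial sums at least $S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
(i) Apply Proposition~\ref{prop:LB} with $\theta=\theta_y$ and $n=t_*(y)$. Then $|y-nv|\le C\log n$ and $-\nu\log n\le V_0\le-\nu\log n+C$.

(ii) If $T(y)$ exceeds a large constant, apply Proposition~\ref{prop:LB} with $\theta=\theta_y$ and $n=\lceil T(y)\rceil\le m$, for which $|V_0|\le C$. For the remaining bounded set of $y$, \eqref{eq:llt} with $\theta=0$ gives an integer $m_1$ such that $\p(S_{m_1}\in B_y)\ge c$. The line of first children lasts $m_1$ generations with probability $(1-p_0)^{m_1}>0$.

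(iii) Let $i=\lceil C'\log m\rceil$, and let $X_i$ be the size of generation $i$. Each of its particles lies within distance $ri$ of the origin. By (ii) and the subadditivity of $T$, each independently produces a hit within a further time $T(y)+Ci$ with probability at least $a=c(m+i)^{-\nu-1}$.

By the Paley--Zygmund inequality, $\p(X_i\ge\rho^i/2)\ge c$. For large $C'$ we have $a\rho^i\ge1$, and the first claim follows.

If $p_0=0$, the inequality between arithmetic and harmonic means gives $\E[1/X_i]\le(\E[1/\zeta])^i$, and $\E[1/\zeta]<1$. The probability of no hit is then at most
\[
\E(1-a)^{X_i}\le\frac{\E[1/X_i]}{a}\le\frac1m
\]
for large $C'$.
\end{proof}

\end{document}
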